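# Excluded Volume, Marginal Stability and the Number of Soft Modes in a Hard Sphere Rearrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brito and Wyart found numerically that a hard sphere glass relaxes along a few of its softest normal modes. We prove a version of this observation and determine how many modes are involved. In any dimension, excluded volume and force balance confine a rearrangement of amplitude $\delta$ at pressure $p$ to frequencies $\omega\lesssim p\sqrt\varepsilon$, where $\varepsilon=\delta+1/(p\delta)$. For the mean-field model of jamming, conditioned on its forces and gaps, we show that every rearrangement is carried by a fraction of the modes of order at most $\varepsilon^{(1+\theta)/(2+\theta)}$, where $\theta$ is the exponent of the weak forces. At marginal stability and for $\delta\ge p^{-1/2}$ we prove a lower bound of the same order, so that this fraction scales as $\delta^{0.587}$. Strictly on the stable side of the marginality line there are no small rearrangements in this range. On the unstable side they exist. These results hold whatever the dynamics.

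---

Dense hard spheres relax through sudden collective events. Brito and Wyart [1,2] decomposed these events on the normal modes of an effective free energy [3]. They found that half of the squared displacement lies in a small fraction $F_{1/2}$ of the modes, between 0.2% and 2% in the glass. These modes are among the softest, and their number drops as the liquid is compressed. Related correlations have since been reported for soft particles [4]. To our knowledge the evidence remains numerical, and no law for $F_{1/2}$ has been derived.

The structure of the metastable states is much better understood. Weak forces and small gaps are distributed as $f^\theta$ and $h^{-\gamma}$. Wyart [5] argued that stability against the opening of one contact requires $\gamma\ge1/(2+\theta)$, and Lerner, Düring and Wyart [6] showed that this bound concerns extended excitations. DeGiuli *et al.* [7] related $\theta$ to the density of states. The bound is saturated in the replica solutions of high-dimensional spheres [8] and of the negative perceptron [9], with $\theta\simeq0.4231$ and $\gamma\simeq0.4127$. Parisi and Zamponi [10] recently proved this equality within the scaling equations. A preprint by OpenAI [11] derives both exponents from the microscopic perceptron. None of these works determines how a finite displacement is distributed over the modes.

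In this Letter we answer this question by bounding all the displacements that the hard cores allow. Theorem 1 concerns spheres in any dimension. Theorem 2 gives matching upper and lower bounds in mean field. Its scale $\delta^{1-\gamma}$ can be guessed by extrapolating [5] to many contacts, and it appears as a susceptibility in [8,11]. What is new is that it counts the normal modes of every rearrangement.

We first recall the framework of [1,3]. Take $N$ spheres of diameters at least 1 in a periodic box, with $kT=1$. A metastable state is a stationary point of $\mathcal G=-\sum_c\ln h_c$, where $h_c$ is the gap of contact $c$. The forces $f_c=1/h_c$ are therefore balanced on each particle. We measure the pressure by their mean $p$, and assume $p\ge1$.

Let $r_c$ and $\vec n_c$ be the length and direction of the contact $c=\langle ij\rangle$. For a displacement field $u$, write $\vec u_c=\vec u_i-\vec u_j$ and $y_c=\vec n_c\cdot\vec u_c$. The dynamical matrix is given by

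$$
u\cdot\mathcal Mu=\sum_c f_c^2y_c^2-\sum_c\frac{f_c}{r_c}\left(|\vec u_c|^2-y_c^2\right).\tag{1}
$$

Its eigenvalues $\omega_\alpha^2$ are ranked in increasing order, and some may be negative. Let $c_\alpha$ be the component of $u/|u|$ on mode $\alpha$. We denote by $F_\lambda$ the smallest fraction of the modes whose weights $c_\alpha^2$ add up to more than $\lambda$.

*Spheres in any dimension:* A rearrangement is any displacement that ends in a configuration without overlaps. If it moves $N'$ particles, its amplitude is defined by $\delta^2=|u|^2/N'$. We set

$$
\varepsilon=\delta+\frac1{p\delta}.
$$

This parameter is small when the motion is large compared with the gaps and small compared with the particles.

**Theorem 1.** *Suppose that each particle has at most $K$ contacts, that $f_c\le Kp$, and that $|\vec u_i|\le K\delta$. Then for every $w>0$,*

$$
\sum_{\omega_\alpha^2>w^2p^2}c_\alpha^2\le\frac{6K^4\varepsilon}{w^2}.\tag{2}
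$$

*In particular, $F_{1/2}$ is at most the fraction of modes with $\omega_\alpha^2\le16K^4p^2\varepsilon$.*

*Proof.* The new length of contact $c$ is $(r_c^2+2r_cy_c+|\vec u_c|^2)^{1/2}$, which is at most $r_c+y_c+|\vec u_c|^2/2r_c$. The absence of overlaps therefore implies

$$
y_c\ge-h_c-\tfrac12|\vec u_c|^2 .
$$

Force balance gives $\sum_cf_cy_c=0$, so $\sum_cf_c|y_c|$ is twice the contribution of the negative $y_c$. At most $KN'$ contacts are affected, and $\sum_c|\vec u_c|^2\le2K|u|^2$. Hence

$$
\sum_cf_c|y_c|\le2KN'+2K^2p\,\delta^2N'\le2K^2N'p\,\delta\,\varepsilon.\tag{3}
$$

Each term on the left is at most $2K^2p\delta$, so $u\cdot\mathcal Mu\le4K^4p^2\varepsilon|u|^2$. Eq. (1) also gives $\mathcal M\ge-2K^2p$. Since $\varepsilon\ge1/p$,

$$
\sum_\alpha c_\alpha^2(\omega_\alpha^2+2K^2p)\le6K^4p^2\varepsilon .
$$

All the terms are nonnegative, and Markov's inequality gives (2). ∎

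The use of virtual work to second order follows [5,6]. Self-stresses were used in [12] to confine the motions of bar frameworks.

Theorem 1 shows that, for bounded $K$, $F_{1/2}$ vanishes with $\varepsilon$ whenever the fraction of modes with $\omega^2\le w^2p^2$ vanishes with $w$. With the density of states predicted in [7], it gives $F_{1/2}\lesssim\varepsilon^{(1+\theta)/(3+\theta)}\simeq\varepsilon^{0.42}$. We now obtain a stronger exponent in mean field, with no assumption on the spectrum, and show that it is optimal.

*Mean-field model:* In the perceptron [9], a point $X$ moves on the unit sphere of $\mathbb R^{n+1}$ among obstacles $\xi_\mu$, which are standard Gaussian vectors. The gaps $h_\mu(X)=\xi_\mu\cdot X+\sigma$ must be nonnegative. The constant $\sigma>0$ is fixed.

A state consists of a point $X_0$, its gaps $h_\mu\ge0$, and forces $f_\mu>0$ on the $m$ contacts $\mu\le m$. Write $\xi_\mu=(h_\mu-\sigma)X_0+a_\mu$, with $a_\mu\in\mathbb R^n$ tangent to the sphere. We require

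$$
\sum_\mu f_\mu a_\mu=0,\qquad\sum_\mu f_\mu=n,\qquad\sum_\mu f_\mu h_\mu=n/p .
$$

The second equation fixes the unit of force and the third defines $p$. Jammed states have $p=\infty$.

We prescribe $X_0$, the gaps and the forces, and draw the obstacles from their Gaussian law conditioned on these data and on force balance. Let $A$ be the matrix with rows $a_\mu/\sqrt n$, $\mu\le m$. It maps $\mathbb R^n$ to the hyperplane $f^\perp\subset\mathbb R^m$, and has independent $\mathcal N(0,1/n)$ entries in orthonormal bases of these spaces. The other $a_\mu$ are independent standard Gaussian vectors.

The normal modes are the eigenvectors of

$$
\mathcal M=A^T\Phi^2A,\qquad\Phi=\mathrm{diag}(f_\mu).
$$

When $f_\mu\propto1/h_\mu$, the Hessian of $\mathcal G$ is a positive multiple of this matrix plus a multiple of the identity [13].

A rearrangement of amplitude $\delta$ is a unit tangent vector $v$ such that $X=(X_0+\delta v)/\sqrt{1+\delta^2}$ is allowed. The new gaps obey

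$$
\sqrt{1+\delta^2}\;h_\mu(X)=h_\mu+\delta\,a_\mu\cdot v+\sigma\big(\sqrt{1+\delta^2}-1\big),
$$

so every rearrangement satisfies

$$
a_\mu\cdot v\ge-h_\mu/\delta-\sigma\delta/2.\tag{4}
$$

Let $nN_f(x)$ be the number of contacts with $f_\mu\le x$, and $nN_h(x)$ the number of non-contacts with $h_\mu\le x$. We assume that for some $0\le\theta<1$, $\Gamma\ge2$ and $\nu>0$,

$$
n<m\le(1+\nu)n,\qquad\Gamma^{-1}x^{1+\theta}\le N_f(x)\le\Gamma x^{1+\theta}\quad\text{for }\nu\le x^{1+\theta}\le1.\tag{5}
$$

Thus $\nu$ bounds both the excess coordination and the rounding of the force distribution. Our results involve the scale

$$
q=\varepsilon^{(1+\theta)/(2+\theta)}.
$$

They require $\nu\ll q$. This is the physical situation, because $q\ge p^{-(1+\theta)/(4+2\theta)}$ while the expected excess coordination is $p^{-(1+\theta)/(3+\theta)}$ [7].

Below, $c$ and $C$ are positive constants that depend only on $\sigma,\theta,\Gamma$, and may change from line to line. We take $n\to\infty$ with the other parameters fixed. "With high probability" means that the probability of failure is exponentially small in $n$.

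**Theorem 2.** *Assume (5), with $q$ and $\nu/q$ sufficiently small. The following statements hold with high probability.*

*(i) Every rearrangement of amplitude $\delta$ satisfies*

$$
\sum_{\alpha>k}c_\alpha^2\le C\,\frac{qn}{k}\qquad\text{for all }k\ge1.
$$

*In particular $F_{1/2}\le Cq$.*

*(ii) For each $\beta>0$ there are $\rho,c_\beta>0$, independent of $q$, with the following property. If $N_h(\delta)\ge\beta q$, and $q$ is small enough given $\beta$, every rearrangement of amplitude $\delta$ has $F_{1-\rho^2}\ge c_\beta q$.*

*(iii) There is a constant $\beta_+$ such that, if $N_h(\delta)\ge\beta_+q$, no rearrangement of amplitude $\delta$ exists.*

*(iv) There is a constant $\beta_->0$ such that, if $\delta\ge p^{-1/2}$ and $N_h(x)\le\beta_-qx/\delta$ for all $x\ge\delta$, a rearrangement of amplitude $\delta$ exists. It can be chosen so that all the new gaps are at least $\sigma\delta^2/20$.*

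To see what this implies, take $N_h(x)\asymp x^{1-\gamma}$ with $0\le\gamma<1$, and $p^{-1/2}\le\delta\ll1$. Here $\asymp$ denotes equality up to constant factors. Then $N_h(\delta)/q\asymp\delta^{1/(2+\theta)-\gamma}$, and there are three cases.

- If $\gamma>1/(2+\theta)$, no small rearrangement exists in this range, however many contacts it opens.
- If $\gamma<1/(2+\theta)$, rearrangements exist at each small amplitude. At $p=\infty$ they open all the gaps, so the state can be compressed further.
- If $\gamma=1/(2+\theta)$, every rearrangement obeys

$$
F_{1/2}\le F_{1-\rho^2}\asymp\delta^{1-\gamma}.\tag{6}
$$

The exponents of [8–11] give $1-\gamma\simeq0.587$. By (iv), rearrangements obeying (6) do exist when the prefactor of the gap distribution is small enough.

*Gaussian comparison:* Our main tool is Gordon's inequality [14], which was applied to the capacity of this model in [15]. Let the matrix $G$ and the vectors $\hat g,\hat g'$ have independent $\mathcal N(0,1/n)$ entries. Let $(v,y)$ and $z$ range over fixed compact sets, and let $\psi(v,y,z)$ be continuous. Then for all $t$,

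$$
\mathbb P\Big(\min_{v,y}\max_z\,[z\cdot Gv+\psi]\le t\Big)\le2\,\mathbb P\Big(\min_{v,y}\max_z\,[\,|v|\,\hat g\cdot z+|z|\,\hat g'\cdot v+\psi]\le t\Big).\tag{7}
$$

We also use Gaussian concentration and the standard inequalities for Gaussian processes [16]. From now on $\hat g=g/\sqrt n$ has one entry per contact, and $\hat g'\in\mathbb R^n$. Estimates on random quantities hold with high probability, and $o(1)$ denotes an arbitrarily small fixed error.

As in (3), Eq. (4) and force balance imply that the strain $y=Av$ of a rearrangement belongs to

$$
Y_0=\Big\{y\in f^\perp:\ \sum_\mu f_\mu|y_\mu|\le(2+\sigma)\,\varepsilon\sqrt n\Big\}.
$$

**Lemma 1.** *There is a constant $K_0$ such that $|v|\le1$ and $Av\in Y_0$ imply $|Av|\le K_0\sqrt q$. Moreover, let $Y=\{y\in Y_0:|y|\le K_0\sqrt q\}$ and $\|z\|_Y=\max_{y\in Y}y\cdot z$. Then*

$$
\|z\|_Y\le K_0\sqrt q\,|z|,\qquad\|\hat g\|_Y\le Cq.\tag{8}
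$$

*Proof.* Set $x=q^{1/(1+\theta)}$, so that $\varepsilon=qx$. We use $|g_\mu|\le f_\mu/x+(|g_\mu|-f_\mu/x)_+$. By (5),

$$
\frac1n\sum_\mu\mathbb E\,(|g_\mu|-f_\mu/x)_+^2\le\mathbb E\big[g_1^2\,N_f(x|g_1|)\big]\le Cq .
$$

Concentration and the Cauchy–Schwarz inequality then give

$$
|\hat g\cdot y|\le C\big(q+\sqrt q\,|y|\big)\qquad\text{for all }y\in Y_0 .
$$

This proves (8) for any fixed $K_0$. It also lets us choose $K_0$ so that $|y|^2-2|\hat g\cdot y|\ge q$ whenever $y\in Y_0$ and $|y|\ge K_0\sqrt q$.

Apply (7) to the minimum of $|Av-y|$ over $|v|\le1$ and over $y\in Y_0$ with $K_0\sqrt q\le|y|\le4$. Here $z$ runs over the unit vectors of $f^\perp$. The projection of $\hat g$ on $f^\perp$ has norm at least $1-o(1)$, and $|\hat g'|=1+o(1)$. The auxiliary problem is therefore bounded below by

$$
\min_{|v|\le1}\Big[\sqrt{|v|^2+q/2}-|v|\Big]-o(1)>0 .
$$

So no such $y$ equals $Av$. Since $\|A\|\le4$, the lemma follows. ∎

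The next lemma expresses that a nearly balanced set of forces orthogonal to $f$ resembles a Gaussian vector.

**Lemma 2.** *Let $\varphi$ be a deterministic continuous function on a fixed compact set $S$ of unit vectors of $f^\perp$. Suppose that, with high probability, $\varphi(\zeta)\le|\zeta-\hat g|^2$ on $S$. Then, with high probability,*

$$
\varphi(\zeta)\le2|A^T\zeta|+2\nu\qquad\text{on }S.
$$

*Proof.* Apply (7) to $\min_S[\,|A^T\zeta|-\varphi(\zeta)/2\,]$. After a change of sign of $\hat g$, the auxiliary problem is $\min_S[\,|\hat g'|-\hat g\cdot\zeta-\varphi(\zeta)/2\,]$. We have

$$
2\hat g\cdot\zeta=1+|\hat g|^2-|\zeta-\hat g|^2\le2+\nu+o(1)-\varphi(\zeta).
$$

The auxiliary minimum is thus at least $-\nu/2-o(1)$, which exceeds $-\nu$. ∎

*Upper bound on the number of modes:* Fix a scale $s$ with $K_1q\le s\le1$, where $K_1$ is a large constant. Define $x$ by $x^{1+\theta}=s$, and set $\omega^2=sx^2$. This is the frequency obtained in [7] by cutting the weak contacts

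$$
W=\{\mu\le m:f_\mu\le x\},\qquad|W|\asymp sn.
$$

Let $J=|W|+1$, and let $P_>$ be the projector on the modes $\alpha>J$. Finally let $R=(AA^T+s^2)^{-1}$, acting on $f^\perp$.

**Lemma 3.** *For all $v\in\mathbb R^n$ and all $y\in Y$,*

$$
|P_>v|^2\le C\,(Av)\cdot R\,(Av),\qquad y\cdot Ry\le Cq/s.\tag{9}
$$

*Proof.* We first count the soft modes. Let $\zeta\in f^\perp$ be a unit vector that vanishes on $W$. Then $|\zeta-\hat g|\ge|\hat g_W|\ge c\sqrt s$. Since $\theta<1$, a dyadic sum in (5) gives $n^{-1}\sum_{\mu\notin W}f_\mu^{-2}\le Cs/x^2$. Therefore

$$
x|\Phi^{-1}\zeta|\le x|(\Phi^{-1}\hat g)_{W^c}|+|\zeta-\hat g|\le C\sqrt s+|\zeta-\hat g|\le C|\zeta-\hat g|.
$$

Lemma 2 thus applies with $\varphi=c\,(s+x^2|\Phi^{-1}\zeta|^2)$. As $\nu\ll s$, it yields

$$
|A^T\zeta|\ge c\,(s+x^2|\Phi^{-1}\zeta|^2)\ge c\,\omega|\Phi^{-1}\zeta|.
$$

Put $B=\Phi A$. We have shown that $|B^Tw|\ge c\omega|w|$ for all $w$ in a subspace of codimension at most $J$. The spectrum of $BB^T$ consists of that of $\mathcal M=B^TB$ and of zeros. By the min-max principle, at most $J$ eigenvalues of $\mathcal M$ lie below $c\omega^2$. Hence

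$$
P_>\le C\,\mathcal M(\mathcal M+\omega^2)^{-1}=C\,A^T(AA^T+\omega^2\Phi^{-2})^{-1}A.\tag{10}
$$

We next remove the forces from the right side. Let $P_L$ be the projector on the vectors of $f^\perp$ that are supported on $W$. Its rank is $|W|-1$, so

$$
|\zeta-\hat g|\ge c\sqrt s-|P_L\zeta| .
$$

Apply Lemma 2 with $\varphi=(c\sqrt s-|P_L\zeta|)_+^2$. It shows that every unit vector $\zeta\in f^\perp$ has either $|P_L\zeta|\ge c\sqrt s$ or $|A^T\zeta|\ge cs$.

Now take any $z\in\mathbb R^m$, and let $\zeta$ be its projection on $f^\perp$. Then $A^Tz=A^T\zeta$ and $\omega^2|\Phi^{-1}z|^2\ge s|z_W|^2\ge s|P_L\zeta|^2$. In both cases above,

$$
|A^Tz|^2+\omega^2|\Phi^{-1}z|^2\ge c\,\big(|A^T\zeta|^2+s^2|\zeta|^2\big).
$$

For a positive definite matrix $Q$ one has $y\cdot Q^{-1}y=\max_z(2y\cdot z-z\cdot Qz)$. Consequently, for $y\in f^\perp$,

$$
y\cdot(AA^T+\omega^2\Phi^{-2})^{-1}y\le C\,y\cdot Ry .
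$$

Together with (10), this proves the first inequality in (9).

For the second, (8) gives $\|\zeta\|_Y\le Cq+C\sqrt q\,|\zeta-\hat g|$. Apply Lemma 2 with $\varphi=c\|\zeta\|_Y^2/q-q$. For unit vectors $\zeta\in f^\perp$ we obtain

$$
\|\zeta\|_Y^2\le Cq\,(q+|A^T\zeta|)\le\frac{Cq}{s}\big(s^2+|A^T\zeta|^2\big)=\frac{Cq}s\,\zeta\cdot R^{-1}\zeta .
$$

This inequality is homogeneous in $\zeta$, and the choice $\zeta=Ry$ gives the claim. ∎

*Proof of (i).* By Lemma 1, every rearrangement belongs to

$$
\mathcal V=\{v:\ |v|=1,\ Av\in Y\}.
$$

Lemma 3 gives $|P_>v|^2\le Cq/s$ on $\mathcal V$. It holds simultaneously for the finitely many scales $s=2^jK_1q\le1$. If $k\ge Cqn$, choose among them one with $J\le k\le Csn$. For smaller $k$ the claim is trivial. ∎

*Lower bound on the number of modes:* A rearrangement must also avoid the obstacles that it nearly touches. We show that this is impossible with too few modes. For a set $T\subset\mathbb R^n$, define its width $w(T)=\mathbb E\sup_{v\in T}\hat g'\cdot v$, where the average is over $\hat g'$ only.

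**Lemma 4.** *One has $w(P_>\mathcal V)\le Cq/\sqrt s$.*

*Proof.* Let $\hat g_\perp$ be the projection of $\hat g$ on $f^\perp$. The first inequality in (9) bounds the increments of the process $\hat g'\cdot P_>v$. The Sudakov–Fernique inequality then gives

$$
w(P_>\mathcal V)\le C\,\mathbb E_g\|R^{1/2}\hat g_\perp\|_Y .
$$

Let $e$ be the unit vector along $R^{1/2}\hat g_\perp$. The joint law of $(A,\hat g_\perp)$ is invariant under rotations of $f^\perp$, so $e$ is uniform on the unit sphere of $f^\perp$. By (8), $\|e\|_Y\le Cq$ except with exponentially small probability.

By Markov's inequality, with high probability over $A$, the conditional probability of this exception is at most $q$. Since $\|e\|_Y\le K_0\sqrt q$ always, we get $\mathbb E_g\|e\|_Y^2\le Cq^2$. The Cauchy–Schwarz inequality now yields

$$
w(P_>\mathcal V)\le Cq\,(\mathrm{Tr}R/n)^{1/2}.
$$

The matrix $A^TA$ dominates a square Wishart matrix. The Marchenko–Pastur law and concentration therefore give

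$$
\frac{\mathrm{Tr}R}n\le\frac\nu{s^2}+\frac{\sqrt{1+4/s^2}-1}2+o(1)\le\frac Cs.\qquad∎
$$

*Proof of (ii) and (iii).* We use the small-ball method [17]. Choose a set $I$ of $\lceil\beta qn\rceil$ non-contacts with $h_\mu\le\delta$. For small $\delta$, Eq. (4) requires that

$$
Z(v)=\sum_{\mu\in I}(-2-a_\mu\cdot v)_+
$$

vanish for every rearrangement. For a fixed unit vector, $\mathbb EZ=c_*|I|$, where $c_*>0$ is a numerical constant.

Condition on $A$, which is independent of these $a_\mu$, and let $T\subset\mathcal V$ depend only on $A$. Symmetrization and contraction give

$$
\mathbb E\sup_T\,(c_*|I|-Z)\le2\sqrt{|I|n}\;w(T).
$$

This supremum is a $\sqrt{|I|}$-Lipschitz function of the $a_\mu$. By concentration, $T$ contains no rearrangement, with high probability, as soon as

$$
w(T)\le\tfrac14c_*\sqrt{\beta q}.\tag{11}
$$

For (iii), take $T=\mathcal V$ and $s=K_1q$. Then $w(T)\le\sqrt{J/n}+Cq/\sqrt s\le C\sqrt q$, so (11) holds when $\beta$ is a large enough constant.

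For (ii), let $T$ consist of the vectors of $\mathcal V$ that have weight at least $1-\rho^2$ on some set of $k\le J$ modes. Their components on the first $J$ modes are the sum of a vector with at most $k$ nonzero entries and a vector of norm at most $\rho$. A union bound over the supports, together with Lemma 4, gives

$$
w(T)\le C\left[\sqrt{\frac kn\ln\frac{eJ}k}+\rho\sqrt s+\frac q{\sqrt s}\right].
$$

Choose $s/q$ large, then $\rho$ small, then $k/(qn)$ small. These choices depend on $\beta$ but not on $q$, and they ensure (11). ∎

*Existence of rearrangements:* To prove (iv), we open the weakest contacts widely and show that all the other constraints can still be met.

Set $\eta=\sigma\delta/4$. Since $\delta\ge p^{-1/2}$, we have $\eta\asymp\varepsilon$. We now take

$$
t=x^{1+\theta}=\tau q,\qquad W=\{\mu\le m:f_\mu\le x\},\qquad D=\frac{\eta}{\Lambda tx}.
$$

Then $D\asymp\Lambda^{-1}\tau^{-(2+\theta)/(1+\theta)}$. We choose $\Lambda$ large, then $\tau$ small, and finally $\beta_-$, $\nu/q$ and $q$ small. In particular $\Lambda\ge4\Gamma$, $D\ge1$, $\nu\le t$ and $\Lambda x\le1$. The constants below do not depend on $\Lambda$ or $\tau$.

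Consider the linear system $a_\mu\cdot v\ge b_\mu$, where

- $b_\mu=D$ on $W$,
- $b_\mu=-\eta$ on the other contacts,
- $b_\mu=-h_\mu/\delta$ on the non-contacts.

Suppose it has a solution $v$. Force balance gives $Av\in Y_0$. Moreover $|Av|^2\ge\tau D^2q/\Gamma$, which exceeds $K_0^2q$ for small $\tau$. Lemma 1 then forces $|v|>1$. The unit vector $v/|v|$ still satisfies $h_\mu+\delta\,a_\mu\cdot v/|v|\ge-\sigma\delta^2/4$ for all $\mu$. Since $\sqrt{1+\delta^2}-1\ge\delta^2/3$, all its new gaps are at least $\sigma\delta^2/20$, as required.

It remains to show that the system has a solution. If it has none, Farkas' lemma provides $z\ge0$ with $\sum_\mu z_\mu a_\mu=0$ and $b\cdot z>0$. Extend $f$ by zero to the non-contacts. Since $b\cdot f<0$, the vector $z$ is not a multiple of $f$. We may thus normalize it as

$$
z=\lambda f/\sqrt n+\zeta,\qquad\lambda\ge0,\quad\zeta\perp f,\quad|\zeta|=1 .
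$$

Let $S$ be the set of unit vectors $\zeta\perp f$ for which some $\lambda\ge0$ gives $z\ge0$ and $b\cdot z\ge0$. This set is deterministic and compact.

Extend $\hat g$ to all the obstacles. We claim that $\hat g\cdot\zeta<1-t$ on $S$. Given this claim, the auxiliary problem in (7) for $\min_S|\sum_\mu\zeta_\mu a_\mu|/\sqrt n$ is at least $t-o(1)$. The minimum is then positive, which rules out $z$.

Suppose then that $\zeta\in S$ and $\hat g\cdot\zeta\ge1-t$. Let $d$ be the restriction of $\zeta-\hat g$ to the contacts, and $\zeta'\ge0$ the restriction of $\zeta$ to the non-contacts. Expanding $2\hat g\cdot\zeta-|\zeta|^2\ge1-2t$ gives

$$
|d|^2+|\zeta'|^2\le4t+2\hat g\cdot\zeta'.
$$

The hypothesis on the gaps implies

$$
\frac1n\sum_{\mu>m}\mathbb E\Big(g_\mu-\frac{h_\mu}{D\delta}\Big)_+^2\le C\beta_-Dq\le\frac t2 .
$$

As in Lemma 1, it follows that $\hat g\cdot\zeta'\le H+\sqrt t\,|\zeta'|$, where $H=\sum_{\mu>m}h_\mu\zeta_\mu/(D\delta\sqrt n)\ge0$. Therefore

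$$
|d|^2\le5t+2H.\tag{12}
$$

Next, dividing $b\cdot z\ge0$ by $D\sqrt n$ gives

$$
H+\Lambda tx\sum_{\mu\le m}\frac{z_\mu}{\sqrt n}\le2\sum_{\mu\in W}\frac{z_\mu}{\sqrt n}.
$$

The sum on the left is at least $\lambda-2$. The sum on the right is at most $\Gamma\lambda tx+t+\sqrt{\Gamma t}\,|d|$. Hence

$$
H+\tfrac12\Lambda tx\lambda\le4t+2\sqrt{\Gamma t}\,|d|.\tag{13}
$$

Eqs. (12) and (13) imply $|d|^2\le C_1t$ and $\lambda\le C_1/(\Lambda x)$, for a constant $C_1\ge1$.

Consider finally the contacts with $f_\mu\le\Lambda x/C_1$. For them $\lambda f_\mu\le1$, so $z_\mu\ge0$ implies $d_\mu\ge(-1-g_\mu)/\sqrt n$. Summing the squares of the positive parts gives

$$
|d|^2\ge c\,N_f(\Lambda x/C_1)\ge c\,(\Lambda/C_1)^{1+\theta}\,t .
$$

For large $\Lambda$ this contradicts $|d|^2\le C_1t$. The claim follows, and the proof of Theorem 2 is complete. ∎

*Choice of ensemble:* At jamming, where $m=n+1$, the theorem also holds when each jammed state is counted once. The equations $h_\mu=0$, $\sum f_\mu a_\mu=0$ and $\sum f_\mu=n$ have a block triangular Jacobian in the unknowns $(X_0,\sigma,f)$. At given forces its determinant is proportional to $\det A^TA$. The Kac–Rice formula therefore reweights our ensemble by this factor.

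This factor is a product of independent variables proportional to $\chi^2_1,\dots,\chi^2_n$. Its second moment is thus $(n+1)(n+2)/2$ times its squared mean. By the Cauchy–Schwarz inequality, exponentially rare events remain so. The exceptions to Theorem 2 are an exponentially small part of the expected number of jammed states with the given forces and gaps.

*Discussion:* These results separate two aspects of the observation made in [1]. That a small rearrangement lies along soft modes follows from excluded volume and force balance, with no need for marginality. Marginal stability fixes how many modes are used. The weak forces limit this number to about $qn$, while the small gaps demand about $nN_h(\delta)$. The two numbers match on all scales precisely when $\gamma=1/(2+\theta)$.

The upper bound decreases under compression at fixed amplitude, and saturates when $p\sim\delta^{-2}$. It is smallest for events with $\delta\sim p^{-1/2}$, where it scales as $p^{-0.294}$. This suggests plotting simulation data for $F_{1/2}$ against $\varepsilon$ rather than against the density.

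Several limits should be stated.

- The exponent in (6) is proved in mean field, with the power laws as hypotheses. We have not shown that the states selected by a particular dynamics, or the densest state, are typical of our ensemble.
- The lower bound concerns a fixed share $1-\rho^2$ of the weight, which may be larger than one half. For $F_{1/2}$ itself we prove only the upper bound.
- The constants are too crude for a numerical comparison at the amplitudes $\delta\approx0.1$–$0.2$ reported in [1].
- Theorem 1 applies equally to localized events, such as the buckling excitations of [6]. It therefore does not settle the growth of the length $l^*$ proposed in [1].

Whether (6) describes the extended events of two- and three-dimensional packings remains open.

---

[1] C. Brito and M. Wyart, J. Stat. Mech. L08003 (2007); arXiv:cond-mat/0611097.

[2] C. Brito and M. Wyart, J. Chem. Phys. **131**, 024504 (2009).

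[3] C. Brito and M. Wyart, Europhys. Lett. **76**, 149 (2006).

[4] A. Widmer-Cooper, H. Perry, P. Harrowell and D. R. Reichman, Nature Phys. **4**, 711 (2008); M. L. Manning and A. J. Liu, Phys. Rev. Lett. **107**, 108302 (2011).

[5] M. Wyart, Phys. Rev. Lett. **109**, 125502 (2012).

[6] E. Lerner, G. Düring and M. Wyart, Soft Matter **9**, 8252 (2013).

[7] E. DeGiuli, E. Lerner, C. Brito and M. Wyart, Proc. Natl. Acad. Sci. USA **111**, 17054 (2014).

[8] P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani and F. Zamponi, Nature Commun. **5**, 3725 (2014).

[9] S. Franz and G. Parisi, J. Phys. A **49**, 145001 (2016).

[10] G. Parisi and F. Zamponi, arXiv:2606.03300 (2026).

[11] OpenAI, *Microscopic jamming in the negative spherical perceptron*, preprint, github.com/openai/math (2026).

[12] M. Holmes-Cerfon, L. Theran and S. J. Gortler, Commun. Pure Appl. Math. **74**, 2185 (2021).

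[13] For the spectrum of this model, see S. Franz, G. Parisi, P. Urbani and F. Zamponi, Proc. Natl. Acad. Sci. USA **112**, 14539 (2015); A. Altieri, S. Franz and G. Parisi, arXiv:1607.00966.

[14] Y. Gordon, Israel J. Math. **50**, 265 (1985). For the form used here, see C. Thrampoulidis, S. Oymak and B. Hassibi, Proc. COLT (2015), and L. Miolane and A. Montanari, Ann. Statist. **49**, 2313 (2021).

[15] M. Stojnic, *Negative spherical perceptron*, arXiv:1306.3980.

[16] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991); R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[17] S. Mendelson, J. ACM **62**, 21 (2015).
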